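\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{Pb}{Problem}
\newtheorem*{Rmk}{Remark}
\newtheorem*{Xpls}{Examples}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\sub{\subseteq}
\newcommand\wo{\setminus}
\newcommand\dd{\partial}
\newcommand\OO{\mathcal{O}}
\newcommand\GG{\mathcal{G}}
\newcommand\area{\operatorname{area}}
\newcommand\Int{\operatorname{int}}

\title[Legendrians without strict Reeb chords]{Legendrian knots without strict Reeb chords and dynamically convex counterexamples to the strict chord conjecture}
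\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\al$ be a contact form on a closed three-manifold whose Reeb flow has a Birkhoff section, and $L$ a rationally null-homologous Legendrian knot. I prove that infinitely many pairs of distinct points of $L$ are joined by characteristics, unless the flow is periodic along $L$ or has exactly two closed orbits. On $S^3$, the flow is periodic along every knot that has no such pair. It follows that Arnol'd's chord conjecture, in its original strict form, holds for a $C^\infty$-generic contact form on $S^3$ and for every nondegenerate dynamically convex one. In each dimension at least five I construct a dynamically convex contact form on the sphere for which the conjecture fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

\subsection{The strict chord property in dimension three}
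Let $\al$ be a contact form on a manifold $M$, with Reeb vector field $R$ and Reeb flow $\psi^t$. The unparametrized orbits of this flow are the \emph{characteristics} of $\al$. By a \emph{strict pair} of a Legendrian submanifold $L$ we mean two distinct points of $L$ that lie on a common characteristic. These are the endpoints of a strict Reeb chord. In the terminology of F.~Ziltener \cite{Zi}, $(M,\al)$ has the \emph{strict chord property} if each nonempty closed Legendrian submanifold has a strict pair.

V.~I.~Arnol'd \cite{Ar} conjectured this property for all contact forms of the standard contact sphere. Ziltener proved it for the round form and asked for general criteria. The conjecture is false as stated. M.~Hutchings found a Legendrian knot in $S^3$ that lies in a torus of closed characteristics and meets each of them once, see \cite{Ka}. We call $L$ \emph{periodic} if there is a $T>0$ such that $\psi^T$ fixes every point of $L$. Hutchings' knot is periodic, and it is natural to ask whether the conjecture can fail in any other way.

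\begin{Pb}[failure of the strict chord property]
Which Legendrian submanifolds have no strict pair?
\end{Pb}

The main result answers this question for three-dimensional flows with a Birkhoff section.%
\footnote{A \emph{Birkhoff section} is an immersion $\iota:S\to M$ of a compact surface with the following properties. The interior of $S$ is embedded and transverse to $R$, the boundary is mapped onto a union of closed characteristics, and there is a $T_0>0$ such that each orbit segment of length $T_0$ meets $\iota(S)$.}
It makes no assumption of convexity, nondegeneracy or tightness.

\begin{thm}[strict pairs]\label{thm:main}
Let $\al$ be a contact form on a closed connected three-manifold $M$ whose Reeb flow has a Birkhoff section. Let $L\sub M$ be a Legendrian knot such that
\begin{equation}\label{eq:torus}
[L]\cdot u_*[T^2]=0\quad\textrm{for every continuous map }u:T^2\to M.
\end{equation}
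Then at least one of the following statements holds.
\begin{enumerate}[(a)]
\item\label{main:inf} $L$ has infinitely many strict pairs.
\item\label{main:per} $L$ is periodic.
\item\label{main:two} There are exactly two closed characteristics, $L$ meets both of them, and $M$ is $S^3$ or a lens space.
\end{enumerate}
\end{thm}

Condition (\ref{eq:torus}) holds if $L$ is rationally null-homologous. It also holds for every knot in a hyperbolic manifold, since there every torus is null-homologous. In the setting of Arnol'd's conjecture the third alternative does not produce a counterexample:

\begin{thm}[three-sphere]\label{thm:sphere}
Let $\al$ be a contact form on $S^3$ whose Reeb flow has a Birkhoff section. Then every Legendrian knot without a strict pair is periodic.
\end{thm}

The proof of Theorem \ref{thm:main} projects $L$ along the flow to an arc in the Birkhoff section. If there are few strict pairs, then this arc meets its iterates essentially only at periodic points. Between consecutive intersection points the arc and an iterate form an embedded loop. The key step shows that three parallel loops give rise to a torus that violates (\ref{eq:torus}). Hence the discs bounded by the loops have bounded total area. On the other hand, the actions of the loops add up to a quantity that grows linearly under iteration. These two facts force the periodic points of $L$ to form a finite union of points and arcs. An area argument in the complement of this set finishes the proof.

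Birkhoff sections are known to exist for all Kupka--Smale contact forms%
\footnote{These are the nondegenerate forms for which the stable and unstable manifolds of hyperbolic closed orbits intersect transversely. They form a $C^\infty$-residual set.}
\cite[Theorem A]{CM}, for all dynamically convex forms on $S^3$%
\footnote{A contact form on $S^{2n-1}$ is \emph{dynamically convex} if every closed Reeb orbit, multiple covers included, has lower semicontinuous Conley--Zehnder index at least $n+1$. Strictly convex hypersurfaces in $\R^{2n}$ have this property.}
\cite{HWZ1}, and for the geodesic flows of all closed orientable Riemannian surfaces \cite{AM}. This leads to the following applications, which are proved in Section \ref{sec:sphere}.

\begin{cor}[generic contact forms]\label{cor:generic}\hfill
\begin{enumerate}[(i)]
\item\label{gen:sphere} Every Kupka--Smale contact form on $S^3$ has the strict chord property. So does every nondegenerate dynamically convex form on $S^3$.
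\item\label{gen:all} Let $M$ be a rational homology three-sphere or a closed hyperbolic three-manifold. For a $C^\infty$-residual set of contact forms on $M$, every Legendrian knot has infinitely many strict pairs.
\end{enumerate}
\end{cor}

Here the form is generic, but the knot is arbitrary. In particular it may pass through infinitely many closed characteristics.

\begin{cor}[geodesic loops]\label{cor:geod}
Let $x$ be a point of a Riemannian two-sphere. Then infinitely many geodesic loops based at $x$ have a corner at $x$, or all geodesics through $x$ are closed and have a common period.
\end{cor}

\begin{Xpls}
The alternatives (\ref{main:per},\ref{main:two}) and the hypothesis (\ref{eq:torus}) are all needed, even to obtain a single strict pair.
\begin{itemize}
\item Hutchings' knot satisfies (\ref{main:per}).
\item Let $M=\R P^3$ be the quotient by $\pm1$ of the boundary of an irrational ellipsoid in $\C^2$, and $L$ the image of the real circle. Only the two points of $L$ on the coordinate axes return to $L$, and they return to themselves. Thus $L$ has no strict pair, and it satisfies (\ref{main:two}) but not (\ref{main:per}).
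\item A fibre of the unit cotangent bundle of a flat two-torus has no strict pair. It satisfies none of (\ref{main:inf}), (\ref{main:per}), (\ref{main:two}), and it violates (\ref{eq:torus}).
\end{itemize}
\end{Xpls}

\subsection{Dynamically convex forms in higher dimensions}
J.~Kang \cite{Ka} points out that his work on the strict chord property relies on strict convexity and does not seem to carry over to dynamically convex forms. J.~Kang and J.~Zhang \cite{KZ} established the property for dynamically convex toric domains in $\R^4$. The next result shows that their theorem is false in all higher dimensions. We denote by $\al_0$ the round contact form on $S^{2n-1}$.

\begin{thm}[dynamically convex counterexample]\label{thm:dc}
Let $n\geq3$ and $\eps>0$. There is a smooth $T^n$-invariant function $f:S^{2n-1}\to(0,\infty)$ with $|f-1|<\eps$, such that $f\al_0$ is dynamically convex and some Legendrian torus has no strict pair for $f\al_0$.
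\end{thm}

The construction turns the Reeb vector field on an invariant Lagrangian torus into a resonant direction. For $n\geq3$ there is enough room to steer around all directions that would create orbits of low index.

\begin{Rmk}
The results above do not cover contact forms without a Birkhoff section. Whether such forms exist is listed as an open problem in \cite{AM}. I also do not decide whether a degenerate dynamically convex form on $S^3$ can have a periodic knot without a strict pair.
\end{Rmk}

\subsection{Related work}
Chords whose endpoints may coincide exist for all contact forms of the standard sphere, by K.~Mohnke \cite{Mo}, and on all closed contact three-manifolds, by M.~Hutchings and C.~Taubes \cite{HT1,HT2}. For recent results in higher dimensions see \cite{BC,GZ,Sh}.

The known criteria for strict chords produce a chord that is shorter than every closed characteristic. Apart from \cite{Zi} and \cite{KZ}, this was done by Kang \cite{Ka} for strictly convex hypersurfaces that satisfy a Morse--Bott condition, and by D.~Cant \cite{Ca} for all uniformly convex hypersurfaces in $\R^4$. Cant also observed that the property fails for some smoothed polydiscs. For a general contact form the shortest chord can be much longer than the shortest closed characteristic, see \cite{Ka}. The proof of Theorem \ref{thm:main} does not compare these two lengths.

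The closest earlier work is due to V.~Colin, U.~Hryniewicz and A.~Rechtman \cite{CHR}, who studied chords by means of Birkhoff sections. They proved that a Legendrian knot in a Reeb flow with such a section has infinitely many chords. If the section is $\dd$-strong, then infinitely many of them are geometrically distinct, unless there are exactly two closed orbits. Alternative (\ref{main:two}) is the counterpart of this exception. Their chords may all be closed characteristics that meet the knot once, as in Hutchings' example. Theorem \ref{thm:main} determines when this happens. We use their first statement to find one periodic point on $L$.

The principle that a section of finite area has no room for infinitely many disjoint curves of equal action was used by H.~Hofer, K.~Wysocki and E.~Zehnder \cite{HWZ2}. Lemma \ref{le:disc} adapts the elementary area argument for the round three-sphere. The local step in the proof of Proposition \ref{prop:per} is due to M.~Shub and D.~Sullivan \cite{SS}.

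\section{Proof of Theorem \ref{thm:main} (strict pairs)}
We start by projecting $L$ to the Birkhoff section $\iota:S\to M$. We may assume that $S$ is connected.%
\footnote{The complement of $\iota(\dd S)$ is connected. Hence the return map permutes the components of $S$ cyclically, and each of them is a Birkhoff section.}
We write
\[B:=\iota(\dd S),\qquad\Si:=\iota(S\wo\dd S)\sub M\wo B.\]
The form $d\al$ restricts to an area form on $\Si$ of finite total area. By Stokes' theorem $\dd S\neq\emptyset$, so $\Si$ is a noncompact surface of finite type. Let $\phi:\Si\to\Si$ be the first return map, and $\tau_j(z)$ the time of the $j$-th return of $z$, for $j\in\Z$. We have $0<\tau_1\leq T_0$ and
\begin{equation}\label{eq:exact}
(\phi^j)^*\al=\al+d\tau_j\quad\textrm{on }\Si.
\end{equation}
Hence $\phi$ preserves area, and it preserves the \emph{action} $\int_\be\al$ of each loop $\be$ in $\Si$.

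The map $\R\times\Si\to M\wo B$, $(t,z)\mapsto\psi^t(z)$, is an infinite cyclic covering. Lifting an arc $I\sub L\wo B$, we obtain smooth maps $t:I\to\R$ and $\ell:I\to\Si$ such that
\begin{equation}\label{eq:trace}
x=\psi^{t(x)}(\ell(x)),\quad\forall x\in I.
\end{equation}
We call $\ell$ a \emph{trace} of $I$. The traces of $I$ are the maps $\phi^j\circ\ell$, $j\in\Z$. Since $R$ is nowhere tangent to $L$, traces are immersions and $L\cap B$ is finite.

\begin{lemma}[traces near the boundary]\label{le:trace}
If $x\in I$ tends to an endpoint $x_0\in B$ of $I$, then $t(x)$ stays bounded and $\ell(x)$ leaves every compact subset of $\Si$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:trace}]
Near $x_0$ the set $\iota(S)$ is a finite union of half-discs. Each has the form $\{g=0,\,h\geq0\}$, where $(g,h)$ is a submersion to $\R^2$ with zero set $B$. Since $L$ is not tangent to $B$, the argument of $(g,h)(x)$ converges as $x\to x_0$. Hence the algebraic intersection numbers of $\Si$ with the subarcs of $I$ near $x_0$ are bounded.

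Define $m(x)\in\Z$ by $\tau_{m(x)}(\ell(x))\leq t(x)<\tau_{m(x)+1}(\ell(x))$. The above intersection numbers are the increments of $m$. Thus $m$ is bounded near $x_0$, and so is $|t|\leq(|m|+1)T_0$. By (\ref{eq:trace}) the point $\ell(x)$ therefore approaches $B$.
\end{proof}

For the rest of this section we \textbf{assume that $L$ has only finitely many strict pairs}. We denote by $F\sub L$ the finite set of points that belong to a strict pair, and by $P\sub L$ the set of points that lie on closed characteristics. For $X\sub L$ we write $\OO(X):=\bigcup_{t\in\R}\psi^t(X)$. Then
\begin{equation}\label{eq:sep}
\OO(X)\cap\OO(L\wo X)=\emptyset,\quad\forall X\sub L\wo F.
\end{equation}
The main step is the following result.

\begin{prop}[periodic points]\label{prop:per}
Let $I\sub L\wo(F\cup B)$ be an open arc and $\ell$ a trace of $I$. For $k\geq1$ define
\[P_k:=\big\{x\in I\,\big|\,\phi^k(\ell(x))=\ell(x)\big\}.\]
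There exists a $k$ such that $P\cap I=P_k$, and this set has finitely many components.
\end{prop}

Its proof uses the next three lemmas. We fix $I$ and $\ell$, and identify $I$ with an interval. By a \emph{$k$-gap} we mean a compact interval $G=[x,x']\sub I$, with $x<x'$, such that $G\cap P_k=\{x,x'\}$. By (\ref{eq:sep}), an equality $\phi^j(\ell(y))=\ell(y')$ with $y,y'\in I$ implies that $y=y'$. Hence
\[\be_G:=\ell(G)\cup\phi^k(\ell(G))\sub\OO(G)\]
is a piecewise smooth simple closed curve in $\Si$. It contains the fixed points $\ell(x),\ell(x')$ of $\phi^k$. By (\ref{eq:exact}) we have
\begin{equation}\label{eq:action}
\int_{\be_G}\al=\pm\big(\tau_k(\ell(x'))-\tau_k(\ell(x))\big).
\end{equation}
If $G$ and $G'$ are disjoint gaps, then (\ref{eq:sep}) shows that
\begin{equation}\label{eq:disj}
\phi^i(\be_G)\cap\phi^j(\be_{G'})=\emptyset,\quad\forall i,j\in\Z.
\end{equation}

\begin{lemma}[parallel loops]\label{le:three}
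There are no disjoint $k$-gaps $G_1<G_2<G_3$ whose loops $\be_i:=\be_{G_i}$ have both of the following properties.
\begin{enumerate}[(i)]
\item $\be_1\cup\be_3$ is the boundary of a compact annulus $A\sub\Si$, and $\be_2$ is a noncontractible curve in $A$.
\item The three loops can be oriented so that they are homologous in $A$ and their actions $a_1,a_2,a_3$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:three}]
Suppose that such gaps exist. We will construct a torus that violates (\ref{eq:torus}). We identify $H_1(A;\Z)$ with $\Z$ so that $[\be_i]=1$. By (\ref{eq:disj}), each curve $\phi^j(\be_2)$ lies in $\Int A$ or is disjoint from $A$. In the first case we define $n_j\in\Z$ to be its homology class, and in the second case we put $n_j:=0$.

\begin{claim}\label{cl:nj}
We have $n_j\in\{0,1\}$ for all $j$, and $n_0=n_k=1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:nj}]
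The curves are simple, so $|n_j|\leq1$. By Stokes' theorem a simple closed curve in $A$ of class $1$ has action between $a_1$ and $a_3$. One of class $-1$ therefore has negative action. Since $\phi^j(\be_2)$ has action $a_2>0$, we get $n_j\neq-1$. Clearly $n_0=1$.

The curve $\be_2$ contains a fixed point of $\phi^k$, hence $\phi^k(\be_2)\sub\Int A$. If $n_k=0$, then this curve bounds a disc $D\sub\Int A$. The disc $\phi^{-k}(D)$ has boundary $\be_2$. It thus contains one of the two components of $A\wo\be_2$, and with it $\be_1$ or $\be_3$. So it contains a fixed point of $\phi^k$ that lies on $\dd A$. This point also lies in $D$, a contradiction.
\end{proof}

We embed $A$ into the plane and denote by $w$ the winding number function of the cycle $\be_2-\phi^k(\be_2)$. Since $n_0=n_k$, it vanishes outside of $\Int A$.

\begin{claim}\label{cl:w}
The function $w$ vanishes on $A\cap\OO(L\wo G_2)$.
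\end{claim}

\begin{proof}[Proof of Claim \ref{cl:w}]
By (\ref{eq:sep}), $w$ is defined on this set. Suppose that $w(z)\neq0$ at a point $z\in A$ on the characteristic through $x\in L\wo G_2$. Let $U$ be the component of the complement of $\be_2\cup\phi^k(\be_2)$ that contains $z$. Then $U\sub\Int A$. Since $\be_2\cup\phi^k(\be_2)$ is connected, $U$ is an open disc.

Let $I'$ be the component of $L\wo(G_2\cup B)$ that contains $x$, and $\ell'$ a trace of $I'$ with $\ell'(x)=z$. By (\ref{eq:sep}) it avoids $\dd U$, hence it stays in $U$. By Lemma \ref{le:trace} no endpoint of $I'$ lies on $B$. This means that $I'=L\wo G_2$, and so $I'$ contains $G_1$ and $G_3$. It follows that for $i=1,3$ some iterate of $\be_i$ meets $U$. By (\ref{eq:disj}) this iterate is contained in $U$. It therefore bounds a disc in $A$, of area $a_i$. Hence
\[\max\{a_1,a_3\}\leq\area(A)=|a_3-a_1|.\]
This is impossible, since $a_1,a_3>0$.
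\end{proof}

We now \textbf{construct the torus}. The cylinder
\[Q:=\big\{\psi^t(z)\,\big|\,z\in\be_2,\ 0\leq t\leq\tau_k(z)\big\},\]
viewed as a chain, has boundary $\phi^k(\be_2)-\be_2$. By Claim \ref{cl:nj} these two loops are homotopic in $A$. Attaching such a homotopy to $Q$, we obtain a map $u:T^2\to M$. Since $H_2(A)=0$, the class $u_*[T^2]$ is represented by $Q+C$, for every $2$-chain $C$ in $A$ with $\dd C=-\dd Q$.

To \textbf{compute the intersection number}, let $x_1$ be the right endpoint of $G_1$ and $x_3$ the left endpoint of $G_3$. The interior of the arc $\eta:=\ell([x_1,x_3])$ misses $\dd A$ and meets $\be_2$. Hence $\eta$ lies in $A$ and joins its two boundary circles. Choose $0<\delta<\min_A\tau_1$. Sliding $[x_1,x_3]$ along the flow, we see that $L$ is homotopic to the union of $\psi^\delta(\eta)$ and a path $c$ that consists of $L\wo(x_1,x_3)$ and two orbit segments. This path lies in $\OO(L\wo G_2)$. By (\ref{eq:sep}) it misses $Q$.

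By Claim \ref{cl:w} the cycle $\be_2-\phi^k(\be_2)$ has winding number zero around each point outside of the planar open set $\Int A\wo c$. It is therefore null-homologous in this set, and we may choose $C$ disjoint from $c$. The arc $\psi^\delta(\eta)$ misses $\Si$, hence $C$. It meets $Q$ only along the curves $\psi^\delta(A\cap\phi^j(\be_2))$ with $0\leq j<k$. Up to a sign that does not depend on $j$, the $j$-th of them contributes $n_j$ to the intersection number. By Claim \ref{cl:nj} we obtain
\[[L]\cdot u_*[T^2]=\pm\sum_{j=0}^{k-1}n_j\neq0.\]
This contradicts (\ref{eq:torus}), and Lemma \ref{le:three} follows.
\end{proof}

We call a gap \emph{contractible} if its loop is contractible in $\Si$. The loop then bounds a unique compact disc, whose area is the absolute value of its action.

\begin{lemma}[area bound]\label{le:area}
There is a number $N$ such that the following holds for every $k$. At most $N$ of the $k$-gaps are noncontractible, and the discs of the contractible ones have total area at most $8\area(\Si)$.
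\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:area}]
Every finite set of $k$-gaps is the union of two families of pairwise disjoint gaps. Consider one such family. Its loops are disjoint by (\ref{eq:disj}).

No five of these loops are homologous noncontractible curves of positive action in a common annulus. Indeed, every sequence of five distinct numbers has a monotone subsequence of length three. So among five such loops there would be three whose order in the annulus agrees with the order of their gaps or its reverse. Lemma \ref{le:three} excludes this.

Discs of the family that share a point are nested. Hence each point lies in at most four of them, and their total area is at most $4\area(\Si)$.

The noncontractible loops fall into a number of isotopy classes that is bounded in terms of the topology of $\Si$. Those in one class lie in a common annulus. If we orient them coherently, then their actions are distinct, by Stokes' theorem. At most four of these actions are positive, at most four are negative, and at most one is zero. Hence each class contains at most nine loops. Lemma \ref{le:area} follows.
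\end{proof}

\begin{lemma}[number of gaps]\label{le:gaps}
For every $k$ there are at most $2N$ $k$-gaps.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:gaps}]
Otherwise Lemma \ref{le:area} yields $N+1$ contractible $k$-gaps $G_i=[x_i,x_i']$. By (\ref{eq:action}) the numbers
\[\Delta_i:=\tau_k(\ell(x_i'))-\tau_k(\ell(x_i))\]
are nonzero. Let $m\geq1$ and $g:=\tau_{mk}\circ\ell$. Since the endpoints of $G_i$ lie in $P_k$, we have $g(x_i')-g(x_i)=m\Delta_i$.

At an accumulation point of $P_{mk}$ the curves $\ell$ and $\phi^{mk}\circ\ell$ have the same value and the same derivative. By (\ref{eq:exact}), $g'$ vanishes at such a point. Hence $g'=0$ almost everywhere on $P_{mk}$. It follows that $m\Delta_i$ is the sum of the increments of $g$ over the $mk$-gaps contained in $G_i$.

By Lemma \ref{le:area} there is an $i$ for which all of these gaps are contractible. Using (\ref{eq:action}) and Lemma \ref{le:area} again, we get $m|\Delta_i|\leq8\area(\Si)$. For large $m$ this is a contradiction.
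\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:per}]
The set $P_k$ is closed in $I$. By Lemma \ref{le:gaps} it has at most $2N+1$ components. Each is a point or a nondegenerate interval.

\begin{claim}\label{cl:comp}
If a nondegenerate interval $X$ is a component of $P_k$, then it is a component of $P_{mk}$ for every $m\geq1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:comp}]
Let $x\in X$ and $\Phi:=\phi^k$. The linear map $d\Phi(\ell(x))$ has determinant $1$ and fixes the tangent vector of $\ell$. It is therefore unipotent. In a chart, as $z\to\ell(x)$, we have
\[\Phi^m(z)-z=\sum_{j=0}^{m-1}\big(\Phi^j(\Phi(z))-\Phi^j(z)\big)
=\Big(\sum_{j=0}^{m-1}d\Phi(\ell(x))^j+o(1)\Big)\big(\Phi(z)-z\big).\]
The sum of matrices is invertible. Hence $\Phi$ and $\Phi^m$ have the same fixed points near $\ell(x)$. Thus $P_{mk}$ agrees with $P_k$ in a neighbourhood of $X$. Since $P_k$ has finitely many components, $X$ is open and closed in $P_{mk}$.
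\end{proof}

The sets $P_{m!}$ increase with $m$, and their union is $P\cap I$. By Claim \ref{cl:comp} and the bound on the number of components, their nondegenerate components are eventually independent of $m$. From then on their isolated points form an increasing sequence of sets of bounded cardinality. Hence $P_{m!}$ is eventually constant, which is the assertion of Proposition \ref{prop:per}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We continue to assume that (\ref{main:inf}) fails. By the theorem of \cite{CHR}, every Legendrian knot in a Reeb flow with a Birkhoff section has infinitely many Reeb chords. If $P$ were empty, then each chord would have distinct endpoints in $F$ and would be determined by them. Hence $P\neq\emptyset$. We choose $x_*\in P$ and apply Proposition \ref{prop:per} to each of the finitely many components $I$ of $L\wo(F\cup B\cup\{x_*\})$.

If $P\cap I=P_k$ accumulates at an endpoint of $I$, then this endpoint lies in $P$. Indeed, it lies on $B$, or the trace extends continuously to it and takes a fixed point of $\phi^k$ as its value. It follows that $P$ is closed in $L$.

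\textbf{Assume that $P=L$.} Then for each $I$ there is a $k$ with $\phi^k\circ\ell=\ell$. By (\ref{eq:exact}) the function $\tau_k\circ\ell$ equals a constant $T_I>0$. Hence $\psi^{T_I}$ fixes the closure of $I$ pointwise. If two of these closures meet, then the two constants are periods of the same point, and so they are commensurable. Since $L$ is connected, the $T_I$ have a common multiple. Thus (\ref{main:per}) holds.

\textbf{Assume that $P\neq L$.} Let $J$ be a component of $L\wo P$. It is an open arc with endpoints in $P$. Let $\ell$ be a trace of $J$. At an endpoint that is not on $B$, it converges to a periodic point of $\phi$. Let $E\sub\Si$ be any finite $\phi$-invariant set that contains these limits. By Lemma \ref{le:trace} the map $\ell:J\to\Si\wo E$ is proper.

Suppose that $\phi^j(\ell(x))=\ell(x')$ with $x,x'\in J$. Since $J$ contains no periodic point, $j$ is determined by $(x,x')$. Furthermore, we have $x,x'\in F$, or else $x=x'$ and $j=0$. It follows that $\ell$ has finitely many multiple points, and that $\ell(J)$ is disjoint from its image under $\phi^j$ whenever $|j|$ is large. Erasing the loops of $\ell$, we obtain a properly embedded line in $\Si\wo E$ with the same ends, whose iterates under some power of $\phi$ are pairwise disjoint. By Lemma \ref{le:line} in the appendix, $\Si\wo E$ is an annulus and the line joins its two ends.

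This conclusion holds for every admissible $E$. Hence $\phi$ has no periodic point outside of $E$. Each closed characteristic therefore accounts for at least one end of $\Si\wo E$, and so there are at most two of them. By \cite{CGH} every contact form on a closed three-manifold has at least two closed characteristics. Thus there are exactly two, one for each end. The endpoints of $J$ lie on them. Finally, by \cite[Corollary 1.3]{CGHHL} a closed three-manifold that carries a contact form with exactly two closed characteristics is $S^3$ or a lens space. Hence (\ref{main:two}) holds, and Theorem \ref{thm:main} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:sphere} (three-sphere) and of Corollaries \ref{cor:generic} (generic contact forms) and \ref{cor:geod} (geodesic loops)}\label{sec:sphere}
We rule out alternative (\ref{main:two}) by means of the following lemma.

\begin{lemma}[knots that meet the boundary of a disc]\label{le:disc}
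Let $D\sub M$ be an embedded closed disc that is a Birkhoff section. Then each Legendrian knot that meets $\dd D$ has a strict pair.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:disc}]
By Stokes' theorem the period $T$ of $\dd D$ equals $\area(D)$. Suppose that $L$ meets $\dd D$ and has no strict pair. Then $L\cap\dd D$ is a single point $x_0$. Let $\ell$ be a trace of $I:=L\wo\{x_0\}$, and $t$ as in (\ref{eq:trace}). The map $\ell$ is injective. By Lemma \ref{le:trace} it is a proper embedding into $\Int D$, and $t$ is bounded. Since $\al$ vanishes on $TL$, we have $\ell^*\al=-dt$.

Fix $x_1\in I$, and let $D_r$, $r<1$, be concentric discs that exhaust $\Int D$ and contain $\ell(x_1)$ in their interiors. Let $(x_r,x_r')$ be the component of $\ell^{-1}(\Int D_r)$ that contains $x_1$. The arc $\ell([x_r,x_r'])$ divides $D_r$ into two discs. Let $D_r^+$ be the one on its left. For $r$ close to $1$, each of the two discs contains one half of a fixed small disc around $\ell(x_1)$. Hence there is a $\delta>0$, independent of $r$, such that
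\begin{equation}\label{eq:half}
\delta\leq\area(D_r^+)\leq T-\delta.
\end{equation}
We let $r\to1$ along a sequence for which $t(x_r)\to t_0$ and $t(x_r')\to t_1$. Then $\ell(x_r)\to\psi^{-t_0}(x_0)$ and $\ell(x_r')\to\psi^{-t_1}(x_0)$. The boundary of $D_r^+$ consists of $\ell([x_r,x_r'])$ and an arc of $\dd D_r$. The integral of $\al$ over the first part tends to $t_0-t_1$. Modulo $T$, the integral over the second part tends to $t_1-t_0$. By Stokes' theorem $\area(D_r^+)$ tends to $0$ modulo $T$. This contradicts (\ref{eq:half}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $L$ be a knot without a strict pair. Condition (\ref{eq:torus}) holds on $S^3$. By Theorem \ref{thm:main} it suffices to exclude (\ref{main:two}). A contact form on $S^3$ with exactly two closed characteristics is tight and dynamically convex, by \cite[Theorem 1.5]{CGHHL}. Such a form has a Birkhoff section that is an embedded disc, by \cite{HWZ1} (see also \cite[Proposition 2.8]{FH} for the behaviour at the boundary). In case (\ref{main:two}) the knot meets both closed characteristics, hence the boundary of this disc. This contradicts Lemma \ref{le:disc}.
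\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
If $\psi^T$ fixes $L$ pointwise, then its differential fixes $TL\sub\ker\al$. Hence a nondegenerate form has no periodic Legendrian knot. Statement (\ref{gen:sphere}) now follows from Theorem \ref{thm:sphere} and the existence of Birkhoff sections \cite{CM,HWZ1}. By \cite{Ir} a $C^\infty$-generic form has infinitely many closed characteristics. For a Kupka--Smale form with this property the alternatives (\ref{main:per}) and (\ref{main:two}) are impossible. Hence Theorem \ref{thm:main} implies (\ref{gen:all}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geod}]
We apply Theorem \ref{thm:main} to the fibre over $x$ in the unit cotangent bundle, which is $\R P^3$. A Birkhoff section exists by \cite{AM}. A strict pair of the fibre gives a geodesic loop with a corner at $x$. Alternative (\ref{main:two}) does not occur, since there are infinitely many closed geodesics \cite{Ba,Fr}.
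\end{proof}

\section{Proof of Theorem \ref{thm:dc} (dynamically convex counterexample)}
The example is the boundary of a toric domain. We write $z_j=\sqrt{p_j/\pi}\,e^{2\pi i\theta_j}$ for the coordinates of $\C^n$, and
\[\mu(z):=(p_1,\ldots,p_n),\qquad\si(\xi):=\xi_1+\cdots+\xi_n,\qquad e:=(1,\ldots,1).\]
Let $h$ be a smooth positive function on $[0,\infty)^n\wo\{0\}$ that is homogeneous of degree one and equals $\si$ near the boundary of the orthant. The standard Liouville form $\sum_jp_j\,d\theta_j$ restricts to a contact form on the star-shaped hypersurface $M_h:=\{h\circ\mu=1\}$. Its Reeb flow is
\begin{equation}\label{eq:flow}
\psi^t(z)=\big(e^{2\pi it\,\dd_jh(\mu(z))}z_j\big)_{j=1,\ldots,n}.
\end{equation}
Up to a constant factor, radial projection identifies this form with $f\al_0$, where $f=(\si/h)\circ\mu$. We define
\[\GG:=\big\{\xi\in\R^n\,\big|\,\si(\xi)>0\big\}\wo\bigcup\big\{(0,\infty)\,v\,\big|\,v\in\Z^n,\ 0<\si(v)<n\big\}.\]
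A compact subset of the half-space $\{\si>0\}$ meets only finitely many of the deleted rays, since $|v|/\si(v)$ is bounded for those that it meets. In particular $\GG$ is open. It contains $e$.

\begin{lemma}[index]\label{le:index}
If $\nabla h$ takes values in $\GG$, then $M_h$ is dynamically convex.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:index}]
Let $z\in M_h$ and $T>0$ be such that $\psi^T(z)=z$. We put $v:=T\nabla h(\mu(z))$. This vector is integral. If all $z_j$ are nonzero, this follows from (\ref{eq:flow}). Otherwise $\nabla h(\mu(z))=e$, and (\ref{eq:flow}) shows that $T\in\Z$. The hypothesis implies that $\si(v)\geq n$.

Formula (\ref{eq:flow}) also defines the Hamiltonian flow of $h\circ\mu$ on $\C^n\wo\{0\}$. Differentiating it, we get
\[d\psi^t(z)=U_t\circ(\mathrm{id}+tK),\qquad U_t:=\operatorname{diag}\big(e^{2\pi itv_j/T}\big),\]
where $(K\zeta)_j:=2\pi i\,z_j\,d(\dd_jh\circ\mu)(z)\zeta$. Since $d\mu(z)\circ K=0$, we have $K^2=0$. The path $\mathrm{id}+tK$ is therefore unipotent and has mean index zero. The path $(U_t)_{t\in[0,T]}$ is a loop of Maslov index $\si(v)$. Hence the linearized flow has mean index $2\si(v)$.

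The flow preserves the radial vector field and the Reeb vector field. These span the symplectic complement of the contact distribution. Hence the linearized flow on the contact distribution also has mean index $2\si(v)$. For a path in $\mathrm{Sp}(2n-2)$, the lower semicontinuous Conley--Zehnder index is at least the mean index minus $n-1$, see \cite{SZ}. The index of the orbit is thus at least $2n-(n-1)=n+1$.
\end{proof}

\begin{lemma}[prescribed gradient]\label{le:grad}
Let $n\geq3$ and $\eps>0$. Let $p_*\in(0,\infty)^n$ and $\xi_*\in\GG$ satisfy $\si(p_*)=\langle\xi_*,p_*\rangle=1$. Then there is a function $h$ as above such that $\nabla h$ takes values in $\GG$, $|h-\si|\leq\eps\si$, and $h=\langle\xi_*,\cdot\rangle$ near $p_*$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:grad}]
The set $\big\{\xi\in\GG\,\big|\,\langle\xi,p_*\rangle=1\big\}$ is obtained from a convex open subset of a hyperplane by deleting a closed discrete subset. The hyperplane has dimension $n-1\geq2$, so this set is path connected. We choose a path in it from $e$ to $\xi_*$, and $\delta>0$ such that the $\delta$-neighbourhood of the path in $\R^n$ lies in $\GG$.

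Let $\chi:\R^n\to[0,1]$ be a smooth function with support in the unit ball that equals $1$ near $0$. For $\zeta\in p_*^\perp$ and $0<r\leq1$ we define
\[g_{\zeta,r}(p):=\chi\Big(\frac1r\Big(\frac{p}{\si(p)}-p_*\Big)\Big)\langle\zeta,p\rangle.\]
This function is homogeneous of degree one. On the support of the first factor we have $|\langle\zeta,p\rangle|\leq r|\zeta|\si(p)$. It follows that
\begin{equation}\label{eq:g}
|g_{\zeta,r}|\leq r|\zeta|\si,\qquad|\nabla g_{\zeta,r}|\leq C|\zeta|,
\end{equation}
with a constant $C$ that is independent of $\zeta$ and $r$.

We choose points $\xi^0=e,\xi^1,\ldots,\xi^m=\xi_*$ on the path such that $C|\xi^i-\xi^{i-1}|<\delta$, and define
\[h:=\si+\sum_{i=1}^mg_i,\qquad g_i:=g_{\xi^i-\xi^{i-1},\,r_i}.\]
Here the radii $r_1>r_2>\cdots$ decrease so quickly that all earlier cut-off factors equal $1$ near the support of the $i$-th one. Then at each point $\nabla h$ equals $e$ or $\xi^{i-1}+\nabla g_i$ for some $i$. By (\ref{eq:g}) it lies in $\GG$. Near $p_*$ we have $h=\langle\xi_*,\cdot\rangle$. If $r_1$ is small, then $h=\si$ near the boundary of the orthant, $h>0$, and $|h-\si|\leq\eps\si$.
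\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dc}]
We define
\[w:=(1,2,\ldots,2),\qquad v:=(2n-1,\,1-n,\,0,\ldots,0),\]
\[p_*:=\frac{w}{2n-1},\qquad\xi_*:=(2n-1)v.\]
We have $\langle w,v\rangle=1$, so $v$ and $w$ are primitive. Since $\si(v)=n$, it follows that $\xi_*\in\GG$. Furthermore, $\si(p_*)=\langle\xi_*,p_*\rangle=1$. We choose $h$ as in Lemma \ref{le:grad}, with $h/\si$ so close to $1$ that $|f-1|<\eps$. By Lemma \ref{le:index} the form $f\al_0$ is dynamically convex. The set
\[L:=\big\{z\in\C^n\,\big|\,\mu(z)=p_*,\ \langle w,\theta\rangle\in\Z\big\}\sub M_h\]
is a torus of dimension $n-1$. It is Legendrian, since the contact form restricts to $\langle p_*,d\theta\rangle$ on $\mu^{-1}(p_*)$.

By (\ref{eq:flow}) the Reeb flow on $\mu^{-1}(p_*)$ is $\theta\mapsto\theta+t(2n-1)v$. Since $\langle w,v\rangle=1$, a point of $L$ is back on $L$ at time $t$ exactly when $(2n-1)t\in\Z$. At such a time $\theta$ has changed by an integral vector, and so the point has returned to itself. Hence $L$ has no strict pair, and Theorem \ref{thm:dc} is proved.
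\end{proof}

\appendix
\section{Wandering lines in surfaces of finite area}
The last step in the proof of Theorem \ref{thm:main} relied on the following fact.

\begin{lemma}[wandering line]\label{le:line}
Let $Y$ be a connected surface of finite type without boundary, equipped with an area form of finite total area. Let $\Phi$ be a diffeomorphism that preserves this form, and $\ga\sub Y$ a properly embedded piecewise smooth line. Assume that the lines $\ga_j:=\Phi^j(\ga)$, $j\in\Z$, are pairwise disjoint. Then $Y$ is an open annulus, and $\ga$ joins its two ends.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:line}]
We first show that \textbf{$\ga$ does not separate $Y$}. Otherwise let $H$ be the closure of a side whose area is at most $\area(Y)/2$. For $j\neq0$ the connected sets $H$ and $\Phi^j(H)$ have equal areas and disjoint boundaries. Suppose that they meet. Then one of them lies in the interior of the other, or the closure of $Y\wo H$ lies in the interior of $\Phi^j(H)$. Comparing areas, we see that both cases are impossible. So the iterates of $H$ are pairwise disjoint, which contradicts $\area(Y)<\infty$.

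We orient $\ga$. Disjoint nonseparating lines in a surface of finite type fall into finitely many classes of parallel lines. Hence, after a shift of indices, there are an integer $m\neq0$ and a closed strip $D\cong\R\times[0,1]$ that is bounded by $\ga_0$ and $\ga_m$ and lies to the right of $\ga_0$ and to the left of $\ga_m$. The strips $D_i:=\Phi^{im}(D)$ have equal areas, so their interiors are not pairwise disjoint. Let $i\geq1$ be minimal such that $\Int D_i$ meets $\Int D_0$. Then
\[V:=D_0\cup\cdots\cup D_{i-1}\]
is an embedded strip with boundary $\ga_0\cup\ga_{im}$.

The connected set $\Int D_i$ meets $V$. It also meets $Y\wo V$, just to the right of $\ga_{im}$, and it misses $\ga_{im}$. Hence it meets $\ga_0$. Since $\ga_0$ is disjoint from $\dd D_i$, we have $\ga_0\sub\Int D_i$. As $\ga_0$ does not separate $Y$, it runs from one end of $D_i$ to the other. It thus cuts off a strip $V'\sub D_i$ with boundary $\ga_{im}\cup\ga_0$. The interior of $V'$ misses $\dd V$, and therefore $V$.

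It follows that $V\cup V'$ is open and closed in $Y$. So $Y$ is an orientable surface that consists of two strips glued along both of their boundary lines, that is, an open annulus. A nonseparating line in an annulus joins the two ends.
\end{proof}

\begin{thebibliography}{CGHHL}

\bibitem[AM]{AM} M.~R.~R.~Alves and M.~Mazzucchelli, \emph{From curve shortening to flat link stability and Birkhoff sections of geodesic flows}, arXiv:2408.11938.

\bibitem[Ar]{Ar} V.~I.~Arnol'd, \emph{The first steps of symplectic topology}, Uspekhi Mat.~Nauk \textbf{41} (1986), no.~6, 3--18.

\bibitem[Ba]{Ba} V.~Bangert, \emph{On the existence of closed geodesics on two-spheres}, Internat.~J.~Math.~\textbf{4} (1993), 1--10.

\bibitem[BC]{BC} F.~Bro\'ci\'c and D.~Cant, \emph{Lengths of Reeb chords and Viterbo restriction}, arXiv:2606.16270.

\bibitem[Ca]{Ca} D.~Cant, \emph{The strong Arnol'd chord conjecture for the boundary of a uniformly convex domain in $\R^4$}, arXiv:2606.23663.

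\bibitem[CHR]{CHR} V.~Colin, U.~Hryniewicz and A.~Rechtman, \emph{Homoclinic orbits, Reeb chords and nice Birkhoff sections for Reeb flows in 3D}, arXiv:2501.11725.

\bibitem[CM]{CM} G.~Contreras and M.~Mazzucchelli, \emph{Existence of Birkhoff sections for Kupka--Smale Reeb flows of closed contact 3-manifolds}, Geom.~Funct.~Anal.~\textbf{32} (2022), arXiv:2110.07491.

\bibitem[CGHHL]{CGHHL} D.~Cristofaro-Gardiner, U.~Hryniewicz, M.~Hutchings and H.~Liu, \emph{Contact three-manifolds with exactly two simple Reeb orbits}, Geom.~Topol.~\textbf{27} (2023), arXiv:2102.04970.

\bibitem[CGH]{CGH} D.~Cristofaro-Gardiner and M.~Hutchings, \emph{From one Reeb orbit to two}, J.~Differential Geom.~\textbf{102} (2016), 25--36.

\bibitem[FH]{FH} A.~Florio and U.~Hryniewicz, \emph{Quantitative conditions for right-handedness of flows}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er.~(2025).

\bibitem[Fr]{Fr} J.~Franks, \emph{Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent.~Math.~\textbf{108} (1992), 403--418.

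\bibitem[GZ]{GZ} K.~Guo and Z.~Zhou, \emph{The Arnol'd chord conjecture for $ST^*T^3$}, arXiv:2606.15318.

\bibitem[HWZ1]{HWZ1} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann.~of Math.~\textbf{148} (1998), 197--289.

\bibitem[HWZ2]{HWZ2} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann.~of Math.~\textbf{157} (2003), 125--255.

\bibitem[HT1]{HT1} M.~Hutchings and C.~H.~Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, I}, Math.~Res.~Lett.~\textbf{18} (2011), 295--313.

\bibitem[HT2]{HT2} M.~Hutchings and C.~H.~Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom.~Topol.~\textbf{17} (2013), 2601--2688.

\bibitem[Ir]{Ir} K.~Irie, \emph{Dense existence of periodic Reeb orbits and ECH spectral invariants}, J.~Mod.~Dyn.~\textbf{9} (2015), 357--363.

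\bibitem[Ka]{Ka} J.~Kang, \emph{On the strong Arnold chord conjecture for convex contact forms}, arXiv:2304.07016.

\bibitem[KZ]{KZ} J.~Kang and J.~Zhang, \emph{Strong Arnold chord conjecture via normalized capacities}, arXiv:2404.05150.

\bibitem[Mo]{Mo} K.~Mohnke, \emph{Holomorphic disks and the chord conjecture}, Ann.~of Math.~\textbf{154} (2001), 219--222.

\bibitem[SZ]{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm.~Pure Appl.~Math.~\textbf{45} (1992), 1303--1360.

\bibitem[Sh]{Sh} E.~Shelukhin, \emph{On orderability and the chord conjecture}, arXiv:2608.10493.

\bibitem[SS]{SS} M.~Shub and D.~Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology \textbf{13} (1974), 189--191.

\bibitem[Zi]{Zi} F.~Ziltener, \emph{On the strict Arnold chord property and coisotropic submanifolds of complex projective space}, Int.~Math.~Res.~Not.~(2016).

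\end{thebibliography}
\end{document}
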